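\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}
\begin{frontmatter}
\title{\textbf{Neutrino mass hierarchy and Lorentz Invariance Violation: sharp limits of imitation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Isotropic Lorentz Invariance Violation (LIV) makes the effective neutrino masses depend on energy, so a theory with the wrong mass hierarchy can imitate the true one over a finite energy range. This work determines how accurate the imitation can be when all isotropic operators up to dimension $d$ act together, with arbitrary size and flavor structure. The data are the muon neutrino and antineutrino survival and appearance probabilities for $E_1\le E\le E_2$, over a range of baselines in two media. With $\rho=(E_2+E_1)/(E_2-E_1)$, the smallest possible error decays at the rate $\rho^{-d}$. For operators diagonal in the mass basis, as in Homogeneously Modified Special Relativity (HMSR), the rate is $\rho^{-d/2}$, and the same holds for any flavor structure once the mass matrix respects reactor data. The doubling of the exponent comes from an energy dependent rephasing of one flavor, which is invisible at every baseline and for every matter profile. A precision exponentially better than $\rho^{-d}$ fixes the whole mass matrix, CP phase included. For HMSR the best imitation of the oscillation phase is found in closed form.
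\end{abstract}
\end{frontmatter}

\section{Introduction}
Solar, atmospheric, reactor and accelerator experiments agree on a picture in which three massive neutrinos mix. Two squared mass differences and three angles are now well measured \cite{NuFIT}. The Mass Hierarchy (MH) and the CP violating phase are the main targets of JUNO, DUNE and Hyper-Kamiokande. Their determination assumes that the vacuum Hamiltonian scales as $1/E$, and this assumption fails in the presence of Lorentz Invariance Violation (LIV).

Torri \cite{Torri} studied the issue in Homogeneously Modified Special Relativity (HMSR). For one choice of the LIV parameters he found no visible change in the JUNO spectrum, and he proposed MH discrimination at long baselines as a subject for further research.

In this work the problem is posed for all isotropic LIV operators at once: how closely can a theory with the wrong MH reproduce the true probabilities in a window $0<E_1\le E\le E_2$? The answer depends on the highest operator dimension $d$ and on
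\begin{equation}
\rho=\frac{E_2+E_1}{E_2-E_1}.
\end{equation}
The optimal error decays as $\rho^{-d}$ in general and as $\rho^{-d/2}$ for mass-diagonal operators (Theorem \ref{main}). The first rate is also the threshold for recovering every oscillation parameter (Theorem \ref{full}). No LIV coefficient is assumed to be small. The upper bounds on the error hold for any oscillation experiment in the window, whereas the lower bounds use data over a range of baselines.

\section{Isotropic LIV models}
Coleman and Glashow \cite{CG} introduced species dependent limiting velocities. The Standard Model Extension contains these terms together with operators of any dimension \cite{KM}. In its isotropic limit, keeping dimensions up to $d\ge4$, the Hamiltonian in the flavor basis is
\begin{equation}\label{H}
H_Q(E,V)=\frac{Q(E)}{2E}+V\Pi,\qquad Q(E)=\sum_{j=0}^{n}C_jE^j,\qquad n=d-2 .
\end{equation}
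Here $V$ is the matter potential, $\Pi=\diag(1,0,0)$ and the $C_j$ are Hermitian $3\times3$ matrices. The squared mass matrix is $Q(0)$. For $j\ge1$ the matrix $C_j$ describes operators of dimension $j+2$, which are CPT odd when $j$ is odd. A theory will be identified with its polynomial $Q$, and called \emph{mass-diagonal} if all the $C_j$ commute. The HMSR Hamiltonian \cite{AMT,Torri} is the mass-diagonal case
\begin{equation}\label{HMSR}
Q(E)=U\diag(m_i^2-f_iE^2)\,U^\dagger ,
\end{equation}
where $U$ is the mixing matrix.

The closest earlier work is that of Jurkovich, Ferreira and Pasquini \cite{JFP}. They simulated one mass-diagonal operator at a time, of dimension $4$, $5$ or $6$, and found that the first lowers the MH sensitivity of DUNE. More recent numerical studies scan pairs of coefficients with $d\le4$ at JUNO for both hierarchies \cite{JUNOLIV}, or combine dimensions $3$ and $4$ in the CP analysis of DUNE \cite{Deka}. Alves, Nunokawa and Zukanovich Funchal \cite{ANZ} showed that a shift of a few percent between reactor and accelerator splittings can reverse the inferred MH. Atmospheric neutrinos give strong limits on a few coefficients at a time \cite{Esmaili,IceCube,ORCA}. These analyses do not control cancellations among all the $C_j$.

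One exact imitation is known. At a single constant density the theory
\begin{equation}\label{dark}
Q(E)=-M^*-4EV\Pi
\end{equation}
has the same probabilities as the Lorentz invariant theory $Q=M$, and the opposite MH. This is the generalized mass ordering degeneracy \cite{CS}, translated to LIV through the correspondence of \cite{Diaz}. Two densities are therefore needed when CPT odd terms are allowed.

\section{LIV and neutrino oscillations - Hamiltonian and probabilities}
The probabilities are unchanged by three operations on $H$: a shift by a multiple of the identity, a rephasing $H\to\Theta^\dagger H\Theta$ with $\Theta$ diagonal and unitary, and the reflection $H\to-H^*$. The antineutrino Hamiltonian at energy $E$ is $-H_Q(-E,V)^*$. Antineutrinos can thus be treated as neutrinos of negative energy, and the window becomes
\begin{equation}
K=[-E_2,-E_1]\cup[E_1,E_2].
\end{equation}
For Hermitian matrices let $X_0$ be the traceless part of $X$, and define with the operator norm
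\begin{equation}
\dist(X,Y)=\min_{\Theta,\;c\in\mathbb R}\|\Theta^\dagger X\Theta-c-Y\| .
\end{equation}
The MH of $X$ is normal if $X_0$ has two negative eigenvalues ($\det X_0>0$), and inverted if it has two positive ones ($\det X_0<0$).

The true theory is $Q=M$, with mixing matrix $U$. Let $\nu_3$ be its isolated state, $\Delta$ the gap between $\nu_3$ and the nearest state, $\Delta_\odot$ the other gap and $w_i=|U_{ei}|^2$. It is assumed that
\begin{equation}\label{hyp}
0<\Delta_\odot\le\frac{\Delta}{25},\qquad w_3\le\frac1{40},\qquad |U_{\mu3}|^2,\ |U_{\tau3}|^2\ge\frac38 ,
\end{equation}
that the $w_i$ are distinct, and that no entry of $U$ and no off-diagonal entry of $M$ vanishes. The measured values \cite{NuFIT} satisfy these conditions for both hierarchies and any CP phase. The map $(M,Q,V)\to(-M^*,-Q^*,-V)$ preserves the probabilities and exchanges the hierarchies. It is therefore enough to treat a normal $M$, shifted so that its eigenvalues are $(-\Delta_\odot,0,\Delta)$.

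A rephasing commutes with the matter term at every point of the path. By Duhamel's formula, after a rephasing and a shift, the states evolved with $Q$ and with $M$ differ in norm by at most $L\dist(Q(E),M)/2|E|$. Two unit vectors give probabilities that differ by at most their distance. Hence, for every channel and every matter profile,
\begin{equation}\label{duh}
|P^Q_{\alpha\beta}-P^M_{\alpha\beta}|\le\frac{L}{2|E|}\,\dist(Q(E),M).
\end{equation}
For $\delta f_{32}=10^{-23}$, $\delta f_{21}=10^{-25}$, $L=55$ km and $E\le10$ MeV the right side is below $10^{-5}$, which accounts for the JUNO comparison of \cite{Torri}.

A converse of (\ref{duh}) requires a definite set of data. Take two constant potentials $V_1\ne V_2$, each with a compact interval $I_\sigma$ of baselines of positive length, and put
\begin{equation}\label{eps}
\varepsilon(Q)=\sup\,|P^Q_{\mu\beta}(E,L,V_\sigma)-P^M_{\mu\beta}(E,L,V_\sigma)| ,
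\end{equation}
where the supremum runs over $E\in K$, $\sigma=1,2$, $L\in I_\sigma$ and $\beta=e,\mu$. Below, $A$ and the constants in $O(\cdot)$ may change from line to line, but they never depend on $Q$ or $d$.

A Hermitian matrix will be called \emph{regular} if its eigenvalues are distinct and not equally spaced, and its eigenvectors have nonzero $e$ and $\mu$ components. The matrix $M+a\Pi$, with $a=2EV$, is regular at $a=0$ and fails to be regular for at most four values of $a$. Indeed:
\begin{itemize}
\item An eigenvector with zero $e$ component would be an eigenvector of $M$, which is excluded. This also excludes multiple eigenvalues.
\item Equal spacing means $\det(M+a\Pi)_0=0$, a cubic equation in $a$. By Weyl's inequalities $\lambda_1+\lambda_3-2\lambda_2$ differs from $\Delta-\Delta_\odot$ by at most $2|a|$, so there is no solution with $2|a|<\Delta-\Delta_\odot$.
\item For an eigenvector with zero $\mu$ component, the $\mu$ and $\tau$ rows fix the eigenvalue to be $M_{\tau\tau}-M_{e\mu}M_{\mu\tau}M_{\tau e}/|M_{e\mu}|^2$, and the $e$ row then fixes $a$. If $M$ violates CP this number is not real, so the case does not occur.
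\end{itemize}
The window is called \emph{regular} if $H_M(E,V_\sigma)$ is regular for all $E\in K$ and both $\sigma$. This holds when $M$ violates CP and $4E_2|V_\sigma|<\Delta-\Delta_\odot$, that is up to about $5$ GeV in the crust.

The next lemma needs no bound on the competing Hamiltonian. Its first step is in the spirit of Prony's method and of the Tur\'an--Nazarov inequality \cite{Nazarov}.

\begin{lemma}\label{stab}
Let $\mathcal H$ be a compact set of regular matrices and $I$ a compact interval of positive length. There are $A,\varepsilon_0>0$ with the following property. If $H\in\mathcal H$, $H'$ is Hermitian, and their probabilities $P_{\mu\mu}$ and $P_{\mu e}$ differ by at most $\varepsilon\le\varepsilon_0$ for all $L\in I$, then $\dist(H',H)\le A\varepsilon$ or $\dist(-H'^*,H)\le A\varepsilon$.
\end{lemma}
\begin{proof}
Write $H=W\diag(\lambda_i)W^\dagger$ with increasing $\lambda_i$, and put $p_i=|W_{\mu i}|^2$ and $z_i=W_{ei}W_{\mu i}^*$. Then
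\begin{equation}
P_{\mu\mu}=\sum_{i,j}p_ip_j\,e^{-i(\lambda_i-\lambda_j)L},\qquad P_{\mu e}=\sum_{i,j}z_iz_j^*\,e^{-i(\lambda_i-\lambda_j)L}.
\end{equation}
There are seven distinct frequencies $\omega_l$. By compactness their mutual distances lie in a fixed interval $[\gamma,\Gamma]$ with $\gamma>0$, and the $p_i$ and $|z_i|$ are bounded below. The matrix $H'$ gives a list of seven frequencies $\omega'_j$, possibly with repetitions.

Let $h_0=\min(|I|/13,\pi/\Gamma)$, let $h\in[h_0/2,h_0]$, and let $S_h$ be the translation $L\to L+h$. Fix $l$ and apply
\begin{equation}
\prod_{j=1}^7(S_h-e^{i\omega'_jh})\prod_{j\ne l}(S_h-e^{i\omega_jh})
\end{equation}
to $P_{\mu\mu}-P'_{\mu\mu}$ at the left end of $I$. The result is at most $2^{13}\varepsilon$ in modulus, and only the term of frequency $\omega_l$ survives. Since $|e^{i\omega_lh}-e^{i\omega_jh}|\ge\gamma h_0/\pi$ for $j\ne l$,
\begin{equation}\label{prod}
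\prod_{j=1}^7\left|\sin\frac{(\omega_l-\omega'_j)h}{2}\right|\le A\varepsilon .
\end{equation}

For any real $\xi$, the inequality $|\sin(\xi h/2)|<\frac1{64}\min(1,|\xi|h_0)$ holds on at most a fraction $9/64$ of the range of $h$. If $|\xi|h_0\le\pi$ it never holds. Otherwise $|\xi|h/2$ covers an interval of length $x>\pi/4$. This interval meets at most $x/\pi+2$ of the intervals on which $|\sin|<1/64$, each of length at most $\pi/64$, which gives the stated fraction. Because $7\cdot9<64$, some $h$ avoids all seven exceptional sets, and (\ref{prod}) becomes
\begin{equation}\label{prod2}
\prod_{j=1}^7\min(1,h_0|\omega_l-\omega'_j|)\le A\varepsilon .
\end{equation}
Each $\omega_l$ thus lies within $O(\varepsilon^{1/7})$ of some $\omega'_j$. For small $\varepsilon$ this pairing is a bijection. Six factors in (\ref{prod2}) are then bounded below, so paired frequencies differ by $O(\varepsilon)$.

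The largest frequencies are paired with each other. The reflection exchanges the two smaller gaps, so after replacing $H'$ by $-H'^*$ if necessary one has $\lambda'_i-\lambda'_j=\lambda_i-\lambda_j+O(\varepsilon)$ for all $i,j$. Replacing the primed frequencies by the unprimed ones changes $P'$ by $O(\varepsilon)$ on $I$. The Gram determinant of the $e^{i\omega_lL}$ on $I$ is bounded below on $\mathcal H$. Therefore, for $i\ne j$,
\begin{equation}
p'_ip'_j=p_ip_j+O(\varepsilon),\qquad z'_iz_j'^*=z_iz_j^*+O(\varepsilon).
\end{equation}
From $|z_1|^2=|z_1z_2^*||z_1z_3^*|/|z_2z_3^*|$ and the analogous identities it follows that $p'_i=p_i+O(\varepsilon)$ and $z'_i=e^{i\varphi}z_i+O(\varepsilon)$, with a common phase $\varphi$.

Choose the eigenvectors with $W_{\mu i},W'_{\mu i}>0$. The $\mu$ rows of $W$ and $W'$ then agree to $O(\varepsilon)$, and so do the $e$ rows up to a phase. The third row of a unitary matrix is, up to a phase, the complex conjugate of the vector product of the other two. Hence $W'=\Theta W+O(\varepsilon)$.
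\end{proof}

The second medium removes the reflection. The quantity
\begin{equation}
u(X)=(X_0)_{ee}
\end{equation}
is invariant under shifts and rephasings, and it is odd under the reflection. Let $K'\subset K$ be a compact set on which both $H_M(E,V_\sigma)$ are regular. Take $E\in K'$ and $\varepsilon=\varepsilon(Q)$ small. If the second alternative of Lemma \ref{stab} held in both media, then
\begin{equation}\label{refl}
\frac{u(Q(E))+u(M)}{2E}+\frac43V_\sigma=O(\varepsilon),\qquad\sigma=1,2 ,
\end{equation}
which contradicts $V_1\ne V_2$. So the first alternative holds in one medium, and subtracting $V_\sigma\Pi$ gives
\begin{equation}\label{conv}
\dist(Q(E),M)\le A\,\varepsilon(Q),\qquad E\in K' .
\end{equation}

In a regular window one takes $K'=K$. Otherwise $K'$ is obtained by removing small neighborhoods of finitely many energies. The Remez inequality \cite{BE} states that a polynomial of degree at most $N$, bounded by $1$ outside a fraction $s$ of an interval, is bounded on the whole interval by $[(1+\sqrt s)/(1-\sqrt s)]^N$. For any $\eta>0$ one can therefore choose $K'$ so that
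\begin{equation}\label{remez}
\max_K|q|\le e^{\eta n}\max_{K'}|q|\qquad\text{whenever }\deg q\le3n .
\end{equation}
Let $F(X)$ be a fixed polynomial of degree at most three in the entries of $X$, invariant under shifts and rephasings. Equations (\ref{conv}) and (\ref{remez}) give
\begin{equation}\label{inv}
\max_K|F(Q(E))-F(M)|\le A\,e^{\eta n}\varepsilon(Q)\qquad\text{if }\varepsilon(Q)\le\varepsilon_0 .
\end{equation}
Here $A$ and $\varepsilon_0$ depend on $\eta$, and $\eta=0$ is allowed in a regular window.

\section{HMSR and the oscillation phase}
The MH is a property of $Q(0)$, so it must be extrapolated from $K$ to $E=0$. Let $T_j$ be the Chebyshev polynomials and put
\begin{equation}
y(t)=\frac{E_2^2+E_1^2-2t}{E_2^2-E_1^2},\qquad \tau_j=T_j(y(0))=\frac{\rho^j+\rho^{-j}}2,\qquad k=\left\lfloor\frac n2\right\rfloor .
\end{equation}
The even part of a polynomial $q(E)$ is a polynomial in $t=E^2$ with the same value at zero, and its maximum on $K$ does not exceed that of $|q|$. The extremal property of the $T_j$ \cite{BE} then gives
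\begin{equation}\label{cheb}
|q(0)|\le\tau_{\lfloor N/2\rfloor}\max_K|q|,\qquad\deg q\le N .
\end{equation}

Oscillation phases carry an additional weight $1/E$. This weighted problem is a classical one of Bernstein \cite{Achieser}, and its short solution is recalled here. Put $\zeta=E_2\cos\vartheta+iE_1\sin\vartheta$ and $E=|\zeta|$, with $0\le\vartheta\le\pi/2$, so that $\cos2\vartheta=-y(E^2)$. Then
\begin{equation}
\widetilde p(E^2):=\frac{(E_2+E_1)T_k(y)-(E_2-E_1)T_{k-1}(y)}{2}=(-1)^k\,\mathrm{Re}\left(e^{i(2k-1)\vartheta}\zeta\right).
\end{equation}
The argument of $e^{i(2k-1)\vartheta}\zeta$ increases from $0$ to $k\pi$. Thus $|\widetilde p(E^2)|\le E$, with equality and alternating signs at $k+1$ points. Direct substitution gives $\widetilde p(0)=\rho^kE_1E_2/(E_1+E_2)$.

Let $p=\widetilde p/\widetilde p(0)$. A polynomial of degree at most $k$ in $t$, equal to $1$ at zero and with a smaller weighted maximum, would coincide with $p$ at $t=0$ and at $k$ points of the window. It would then equal $p$, a contradiction. Passing to even parts as before,
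\begin{equation}\label{bern}
\min_{\deg q\le n,\;q(0)=1}\ \max_K\frac{|q(E)|}{|E|}=\left(\frac1{E_1}+\frac1{E_2}\right)\rho^{-k},
\end{equation}
and the minimum is attained by $q(E)=p(E^2)$.

In a mass-diagonal theory with eigenvalues $q_i(E)$, the vacuum oscillation phase is $\Delta\phi_{ij}=(q_i-q_j)L/2E$. Equation (\ref{bern}) therefore has the following meaning.

\begin{theorem}\label{phase}
Suppose that a mass-diagonal theory has a splitting $q_i(0)-q_j(0)$ that differs from the true one by $\kappa$. The least possible value of its maximal phase error on $K$, over all operators up to dimension $d$, is
\begin{equation}
\frac{|\kappa|L}{2}\left(\frac1{E_1}+\frac1{E_2}\right)\rho^{-k}.
\end{equation}
For HMSR this is $\frac12|\kappa|L(1/E_1-1/E_2)$, attained at $f_i-f_j=\kappa/(E_1E_2)$.
\end{theorem}

Reversing the MH at fixed gaps requires $|\kappa|=2\Delta+\Delta_\odot\simeq5\times10^{-3}\,\mathrm{eV}^2$. The best HMSR imitation is then wrong by about twice the whole phase swept by the true oscillation across the window. For $L=1300$ km and the range $1$--$10$ GeV used in \cite{Torri}, this is about $15$ rad. Reducing it to $0.1$ rad requires $d\ge54$.

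The corresponding CPT even theory is
\begin{equation}\label{Qdiag}
Q(E)=M-(2\Delta+\Delta_\odot)\,p(E^2)\,|\nu_3\rangle\langle\nu_3| .
\end{equation}
Its mass matrix is inverted and has the true gaps and mixing matrix. A projector differs from half the identity by $1/2$ in norm, so (\ref{duh}) gives
\begin{equation}\label{updiag}
|P^Q_{\alpha\beta}-P^M_{\alpha\beta}|\le\frac{(2\Delta+\Delta_\odot)L}{4}\left(\frac1{E_1}+\frac1{E_2}\right)\rho^{-k},\qquad E\in K .
\end{equation}

\section{LIV and Mass Hierarchy - The imitation rate}
Three classes of theories of dimension at most $d$ will be compared.
\begin{itemize}
\item $\mathcal A_d$ contains all theories for which $Q(0)$ has the wrong MH.
\item $\mathcal C_d\subset\mathcal A_d$ contains the mass-diagonal ones.
\item $\mathcal R_d\subset\mathcal A_d$ contains those for which the small gap of $Q(0)$ is at most $1/3$ of the large gap and the isolated state has electron content at most $1/5$. This is a very weak form of the reactor constraints.
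\end{itemize}
For each class, $\mathcal E$ denotes the infimum of $\varepsilon(Q)$. The theory (\ref{Qdiag}) belongs to $\mathcal C_d\cap\mathcal R_d$.

\medskip\noindent\emph{A better imitation.}
Off-diagonal operators can do much better than (\ref{Qdiag}). The phase of an off-diagonal entry can depend on energy, and only its squared modulus, a polynomial of twice the degree, has to stay nearly constant.

Let $n_0$ be the largest odd integer not exceeding $n$, and put
\begin{equation}\label{G}
G(E)=1-\frac{T_{n_0}(y(E^2))}{\tau_{n_0}} .
\end{equation}
For real $E$ one has $y(E^2)\le y(0)$. Since $n_0$ is odd, $G\ge0$ on the whole real axis. Its nonreal roots come in conjugate pairs and its real roots have even multiplicity. Hence $G=|g|^2$ on the real axis, for a complex polynomial $g$ of degree $n_0$ with $g(0)=0$. Define
\begin{equation}\label{Qoff}
Q(E)=\begin{pmatrix}M_{ee}&g(E)^*M_{e\mu}&M_{e\tau}\\ g(E)M_{\mu e}&M_{\mu\mu}&g(E)M_{\mu\tau}\\ M_{\tau e}&g(E)^*M_{\tau\mu}&M_{\tau\tau}\end{pmatrix}.
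\end{equation}
This has the form (\ref{H}) with Hermitian coefficients.

The diagonal entries of $M_0$ are
\begin{equation}\label{diagM}
(M_0)_{\alpha\alpha}=\left(|U_{\alpha3}|^2-\tfrac13\right)\Delta-\left(|U_{\alpha1}|^2-\tfrac13\right)\Delta_\odot .
\end{equation}
By (\ref{hyp}) they are negative for $\alpha=e$ and positive for $\alpha=\mu,\tau$. Therefore
\begin{equation}
\det Q(0)_0=(M_0)_{\mu\mu}\left[(M_0)_{ee}(M_0)_{\tau\tau}-|M_{e\tau}|^2\right]<0 ,
\end{equation}
and $Q\in\mathcal A_d$.

On $K$ one has $\bigl||g|-1\bigr|\le|G-1|\le1/\tau_{n_0}$, and the rephasing $\diag(1,g/|g|,1)$ replaces $g$ by $|g|$. Moreover $|M_{\mu e}|^2+|M_{\mu\tau}|^2$ is the variance of $M$ in the state $\nu_\mu$, so it is at most $(\Delta+\Delta_\odot)^2/4$. Equation (\ref{duh}) now gives
\begin{equation}\label{upoff}
|P^Q_{\alpha\beta}-P^M_{\alpha\beta}|\le\frac{(\Delta+\Delta_\odot)L}{4E_1\,\tau_{n_0}},\qquad E\in K,
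\end{equation}
where $\tau_{n_0}\ge\rho^{d-3}/2$. For example, take $0.5$--$0.7$ GeV, $L=295$ km and $d=7$. The bound (\ref{updiag}) is $0.18$, while (\ref{upoff}) is $5\times10^{-4}$.

\medskip\noindent\emph{The lower bound for $\mathcal A_d$.}
The MH is the sign of a cubic invariant, and extrapolating that invariant by (\ref{cheb}) would only give the bound $\rho^{-3d/2}$. To match (\ref{upoff}), the MH must be certified by invariants of degree at most two. Besides $u$, consider
\begin{equation}
b^2=|X_{e\mu}|^2+|X_{e\tau}|^2,\qquad r^2=\tfrac14(X_{\mu\mu}-X_{\tau\tau})^2+|X_{\mu\tau}|^2,\qquad b,r\ge0 .
\end{equation}
Then
\begin{equation}\label{crit}
u<0\ \text{ and }\ |u|\left(r-\tfrac12|u|\right)>b^2\quad\Longrightarrow\quad X\text{ is normal}.
\end{equation}
In fact the $\mu\tau$ block of $X_0$ has lower eigenvalue $-(r-|u|/2)$. On the plane spanned by its eigenvector and by $\nu_e$, the matrix $X_0$ has diagonal entries $-(r-|u|/2)$ and $-|u|$, and an off-diagonal entry of modulus at most $b$. It is negative definite on this plane, so it has two negative eigenvalues.

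For the true matrix, (\ref{hyp}) implies
\begin{equation}\label{true}
0.295\,\Delta\le-u(M)\le0.36\,\Delta,\qquad b^2(M)\le0.027\,\Delta^2,\qquad r(M)\ge0.4675\,\Delta .
\end{equation}
The first bound follows from (\ref{diagM}). The second holds because $b^2$ is the variance of $M$ in the state $\nu_e$, which is at most $w_3(1-w_3)(\Delta+\Delta_\odot)^2+\Delta_\odot^2/4$. For the third, the $\mu\tau$ block of $M$ has trace at least $(1-w_3)\Delta-\Delta_\odot\ge0.935\,\Delta$, and its lower eigenvalue is at most $0$ by interlacing.

Suppose that $u/\Delta$, $b^2/\Delta^2$ and $r^2/\Delta^2$ each differ from their true values by at most $1/25$. Then
\begin{equation}
0.255\,\Delta\le-u\le0.40\,\Delta,\qquad b^2\le0.067\,\Delta^2,\qquad r\ge0.4225\,\Delta .
\end{equation}
In this range $|u|(r-|u|/2)\ge0.255\cdot0.295\,\Delta^2>0.075\,\Delta^2$, so the MH is normal by (\ref{crit}).

The three invariants of $Q(E)$ are polynomials of degree at most $2n$. By (\ref{cheb}), every $Q\in\mathcal A_d$ therefore satisfies
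\begin{equation}\label{lowA}
\max_K\,\max\left\{\frac{|u(Q)-u(M)|}{\Delta},\frac{|b^2(Q)-b^2(M)|}{\Delta^2},\frac{|r^2(Q)-r^2(M)|}{\Delta^2}\right\}>\frac1{25\,\tau_n}.
\end{equation}
Together with (\ref{inv}) this gives $\varepsilon(Q)\ge c\,e^{-\eta n}/\tau_n$, with $c>0$ independent of $Q$ and $d$. The case $\varepsilon(Q)>\varepsilon_0$ is covered by taking $c\le\varepsilon_0$, here and below.

\medskip\noindent\emph{The lower bound for $\mathcal R_d$.}
Let $Q(0)$ be inverted, with gaps $\Delta'$ and $\Delta'_\odot\le\Delta'/3$, and with electron content $w'\le1/5$ in the isolated state. Then $u(Q(0))\ge(\frac13-w')\Delta'-\frac13\Delta'_\odot>0$. Since $u(Q(E))$ has degree at most $n$, equations (\ref{cheb}) and (\ref{true}) give
\begin{equation}\label{lowR}
\max_K|u(Q)-u(M)|\ge\frac{0.295\,\Delta}{\tau_k}.
\end{equation}
Hence $\varepsilon(Q)\ge c\,e^{-\eta n}/\tau_k$.

\medskip\noindent\emph{The lower bound for $\mathcal C_d$.}
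Write $Q(E)_0=U'\diag(q_i(E))U'^\dagger$, with $U'$ constant and $\deg q_i\le n$. Let $x_i$ be the eigenvalues of $M_0$, and let $\varepsilon=\varepsilon(Q)$ be small. By (\ref{conv}), for each $E\in K'$ there is a permutation $\pi_E$ with $q_i(E)=x_{\pi_E(i)}+O(\varepsilon)$. Comparing the $ee$ entries of the powers $j=0,1,2$ of the two traceless matrices gives
\begin{equation}
\sum_i|U'_{ei}|^2\,x_{\pi_E(i)}^{\,j}=\sum_iw_i\,x_i^{\,j}+O(\varepsilon).
\end{equation}
This Vandermonde system yields $|U'_{ei}|^2=w_{\pi_E(i)}+O(\varepsilon)$. The $w_i$ are distinct, so the permutation is the same for all $E\in K'$, of either sign; call it $\pi$. Equations (\ref{remez}) and (\ref{cheb}) then give
\begin{equation}
|q_i(0)-x_{\pi(i)}|\le A\,e^{\eta n}\tau_k\,\varepsilon .
\end{equation}
Two of the $x_i$ are at most $-(\Delta-\Delta_\odot)/3$, whereas only one $q_i(0)$ is negative. Again $\varepsilon(Q)\ge c\,e^{-\eta n}/\tau_k$.

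Since $\rho^j/2\le\tau_j\le\rho^j$ and $\eta>0$ is arbitrary, the three lower bounds and the upper bounds (\ref{updiag}) and (\ref{upoff}) prove the main result.

\begin{theorem}\label{main}
For any window and any two distinct potentials, the errors $\mathcal E(\mathcal A_d)$, $\mathcal E(\mathcal C_d)$ and $\mathcal E(\mathcal R_d)$ are positive for every $d\ge4$, and
\begin{equation}\label{rates}
\lim_{d\to\infty}\mathcal E(\mathcal A_d)^{1/d}=\frac1\rho,\qquad\lim_{d\to\infty}\mathcal E(\mathcal C_d)^{1/d}=\lim_{d\to\infty}\mathcal E(\mathcal R_d)^{1/d}=\frac1{\sqrt\rho}.
\end{equation}
In a regular window there are constants $0<c<C$ such that, for all $d\ge4$,
\begin{equation}
c\,\rho^{-d}\le\mathcal E(\mathcal A_d)\le C\rho^{-d},\qquad c\,\rho^{-d/2}\le\mathcal E(\mathcal C_d),\ \mathcal E(\mathcal R_d)\le C\rho^{-d/2}.
\end{equation}
The upper bounds remain valid if the data include all channels and all matter profiles of bounded length.
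\end{theorem}

Reactor information thus roughly doubles the operator dimension up to which a given precision protects the MH. Once it is imposed, no flavor structure improves on the rate of the mass-diagonal models.

The inequalities (\ref{lowA}) and (\ref{lowR}) contain no unknown constants. For $1$--$10$ GeV one has $\tau_{10}<4$ and $\tau_8<2.95$. Knowing the three invariants in (\ref{lowA}) to within $0.01$ across this window excludes the wrong MH for all $d\le12$. Knowing $u$ alone to within $0.1\,\Delta$ excludes $\mathcal R_d$ for all $d\le19$.

\medskip\noindent\emph{CPT even theories.}
HMSR is CPT even, so this restriction deserves a separate statement: \emph{among CPT even theories, (\ref{rates}) holds with a single medium $V\ne0$.}

For the lower bounds, choose $K'$ symmetric and use $Q(-E)=Q(E)$. If the reflected alternative held at both $E$ and $-E$, adding the two equations (\ref{refl}) would give $V=O(\varepsilon)$. So (\ref{conv}) still holds, and the rest of the argument is unchanged.

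For the upper bounds, (\ref{Qdiag}) is already CPT even, and only (\ref{G}) must be replaced. Let $t_j\in(E_1^2,E_2^2)$ be the $2k-1$ zeros of $T_{2k-1}(y(t))$, put $\beta=\sum_j1/t_j$, and take
\begin{equation}
G(t)=1-(1+\beta t)\prod_j\left(1-\frac t{t_j}\right).
\end{equation}
For $-1/\beta\le t\le E_1^2$ all factors are nonnegative, and their product is at most $1$ because $1+x\le e^x$. For $t<-1/\beta$ or $t>E_2^2$ the product is negative. For $E_1^2\le t\le E_2^2$,
\begin{equation}
|G-1|\le\frac{1+(2k-1)E_2^2/E_1^2}{\tau_{2k-1}} .
\end{equation}
For large $k$ it follows that $G\ge0$ on the real axis, so $G=|g(t)|^2$ with $\deg g=k$ and $g(0)=0$. Using $g(E^2)$ in (\ref{Qoff}) gives a CPT even theory with the wrong MH and error $O(d\rho^{-d})$.

\section{LIV and the full mass matrix}
The CP phase is carried by the cubic invariant $Q_{e\mu}Q_{\mu\tau}Q_{\tau e}$, so one might expect it to require a precision $\rho^{-3d/2}$. It does not, because the moduli of the three factors keep their zeros away from the origin.

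Consider theories $Q_d$ of dimension at most $d$ with $\varepsilon(Q_d)\le R_1^{-d}$ for large $d$, where $R_1>\rho$. Choose $\rho<R'<R<R_1$ and $\eta>0$ with $e^\eta R<R_1$. Let $\widehat\varepsilon=Ae^{\eta n}R_1^{-d}$, which bounds the right side of (\ref{inv}). Then $\widehat\varepsilon R^n\to0$ exponentially. By (\ref{cheb}), the diagonal entries of $Q_d(0)_0$ and the squared moduli of its off-diagonal entries converge exponentially to those of $M_0$.

It remains to control the cubic invariant. Omitting the index $d$, define the polynomials
\begin{equation}
g_1=\frac{Q_{e\mu}}{M_{e\mu}},\qquad g_2=\frac{Q_{\mu\tau}}{M_{\mu\tau}},\qquad g_3=\frac{Q_{\tau e}}{M_{\tau e}},\qquad B=g_1g_2g_3 ,
\end{equation}
and $g_j^\sharp(z)=g_j(z^*)^*$. By (\ref{inv}), $|g_jg_j^\sharp-1|\le\widehat\varepsilon$ and $|B-1|\le\widehat\varepsilon$ on $K$.

Let $\Omega_R$ be the set of $z$ for which $y(z^2)$ lies inside the ellipse with foci $\pm1$ and sum of semi-axes $R$. It contains $K$. Since $R>\rho$, it also contains $0$ and is star-shaped about $0$. The Green function of the complement of $K$ is $\frac12\log|y+\sqrt{y^2-1}|$. The Bernstein--Walsh inequality \cite{Ransford} therefore reads $|q|\le R^{N/2}\max_K|q|$ on $\Omega_R$, for $\deg q\le N$. For large $d$ it gives, on $\Omega_R$,
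\begin{equation}
|g_jg_j^\sharp-1|\le\widehat\varepsilon R^n\le\tfrac12,\qquad|g_j|,\ |g_j^\sharp|\le2R^{n/2},
\end{equation}
and hence $|g_j|\ge\frac14R^{-n/2}$.

The function $\psi=\log B$ is thus analytic in $\Omega_R$, with $|\mathrm{Re}\,\psi|\le An$. Choose its branch so that $|\psi|\le2\widehat\varepsilon$ on $[E_1,E_2]$. The Borel--Carath\'eodory inequality, applied after a conformal map of $\Omega_R$ onto a disc, gives $|\psi|\le An$ on the closure of $\Omega_{R'}$. The two-constants theorem \cite{Ransford} in $\Omega_{R'}\setminus[E_1,E_2]$ then gives
\begin{equation}
|\psi(0)|\le(2\widehat\varepsilon)^\chi(An)^{1-\chi},
\end{equation}
where $\chi\in(0,1)$ is the harmonic measure of $[E_1,E_2]$ at $0$, which does not depend on $d$. So $B(0)\to1$ exponentially. A rephasing makes $g_1(0)$ and $g_2(0)$ positive, and then all three $g_j(0)$ tend exponentially to $1$. This proves the last result.

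\begin{theorem}\label{full}
If $\limsup_{d\to\infty}\varepsilon(Q_d)^{1/d}<1/\rho$, then $\dist(Q_d(0),M)\to0$ exponentially in $d$. In particular the splittings, the mixing angles and the CP phase all converge to their true values. The threshold cannot be raised, because the theories (\ref{Qoff}) attain the rate $1/\rho$ with the wrong MH.
\end{theorem}

\section{Conclusions}
Earlier studies of LIV and the MH tested a few coefficients at a time by simulation. This work has determined the optimal rate at which the wrong MH can be hidden by the complete set of isotropic operators, with no restriction on their size. The rate is $\rho^{-d/2}$ for HMSR and its higher dimensional extensions, and also for every flavor structure whose mass matrix respects reactor data. It is $\rho^{-d}$ in general, so an analysis restricted to the mass basis can greatly overestimate what a single energy window establishes. No oscillation parameter requires a faster rate.

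The scope of these results has some limits. The lower bounds on the probabilities use intervals of baselines at constant density, and their constants come from a compactness argument and have not been evaluated. They are not statistical sensitivities, and no lower bound on the probabilities is claimed for a single baseline. The imitating theories are tuned and depart strongly from the true one outside the window, where atmospheric data \cite{Esmaili,IceCube,ORCA} can expose them. They mark the limit of what the window can prove and are not proposed as realistic models. The optimal rate at one fixed baseline, where (\ref{upoff}) shows that the error is at most of order $\rho^{-d}$, remains open.

\end{document}
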